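\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}

\title[Split compact spaces and Milutin's theorem]
{Split compact spaces and the failure of Milutin's theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper deals with the question of how much of the topology of a compact
space $K$ is visible in the isomorphic type of the Banach space $C(K)$.
We prove a Banach--Stone type theorem, valid for isomorphisms of arbitrary
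distortion, for spaces $K$ obtained by splitting points of a metrizable
compact space: if $C(L)$ is isomorphic to $C(K)$, then around a generic split
point a dense $G_\delta$ part of $K$ embeds homeomorphically into $L$.
It follows that for each $n=1,2,\dots,\infty$ there is an explicit
$n$-dimensional, connected, separable Rosenthal compact space $K_n$ such that
$L$ contains the cube $[0,1]^n$ whenever $C(L)$ is isomorphic to $C(K_n)$.
The space $K_1$ is the unit interval with each point $r$ split by the function
$\sin(1/(s-r))$. In particular there is a separable first countable $K$ such
that $C(K)$ is not isomorphic to $C(L)$ for any totally disconnected $L$, or
even for any finite dimensional $L$. The cube may be replaced by any metrizable
compact space. No additional set-theoretic assumption is used. We leave open
whether ZFC provides a first countable example of weight $\omega_1$.
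\end{abstract}

\maketitle

\section{Introduction}

We study which topological properties of a compact Hausdorff space $K$ survive
when $C(K)$ is replaced by an isomorphic Banach space $C(L)$. If the
isomorphism $T$ satisfies $\|T\|\|T^{-1}\|<2$, then $K$ and $L$ are
homeomorphic by the theorem of Amir \cite{amir} and Cambern \cite{cambern}.
Without such a bound the metrizable case gives the opposite picture. By
Milutin's theorem \cite{milutin}, $C(K)$ is isomorphic to $C(2^\N)$ for every
uncountable metrizable compact $K$, so neither connectedness nor dimension
leaves any trace.

It was a long-standing problem whether every $C(K)$ is isomorphic to a $C(L)$
with $L$ totally disconnected (see \cite{pelczynski, semadeni}). The first
counterexample is Koszmider's space with few operators \cite{few}, where $K$
has no nontrivial convergent sequences. A sequentially compact one was found by
Avil\'es and Koszmider \cite{duke}. Both are built by diagonalizing against
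operators. Plebanek \cite{plebanek} obtained a Corson compact example, a
connected version of Kunen's $L$-space, assuming that the cofinality of the
null ideal is $\omega_1$. Concerning higher dimensions, G\l odkowski
\cite{glodkowski} used $\diamondsuit$ to construct for each $n\geq1$ a space
$K$ with few operators such that $\dim L=n$ whenever $C(L)$ is isomorphic to
$C(K)$.

In \cite{equilateral} Koszmider introduced connectedly split intervals and
proposed them as a source of first countable counterexamples. The suggested
invariant was geometric. If $L$ is totally disconnected and nonmetrizable, then
$C(L)$ has an uncountable equilateral set, so it would suffice to find a
nonseparable $C(K)$ with no such set in any equivalent norm. This cannot be
done in ZFC, since under Martin's Maximum every nonseparable Banach space has an
uncountable biorthogonal system \cite{stevobiorth}, and so a renorming with an
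uncountable equilateral set \cite{mv}.

We show that connectedly split intervals nevertheless are counterexamples, in
ZFC and for a different reason. Let $K_1$ be the interval $[0,1]$ in which
every point $r$ is split into an arc by the function $\sin(1/(s-r))$. Then $L$
contains an arc whenever $C(L)$ is isomorphic to $C(K_1)$. More generally, for
each $n=1,2,\dots,\infty$ there is an $n$-dimensional connectedly split
interval $K_n$, given by a similar formula, such that $L$ contains $[0,1]^n$
whenever $C(L)$ is isomorphic to $C(K_n)$ (Theorem \ref{dimension}). In fact
any metrizable compact space can be forced into $L$ in this way (Theorem
\ref{anyfibre}). All these spaces are separable, first countable and Rosenthal,
that is, homeomorphic to pointwise compact sets of functions of the first Baire
class on a Polish space. As far as we know they are the first Rosenthal
counterexamples, the first absolute first countable ones, and the first absolute
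examples where $L$ cannot be one-dimensional.

These results are consequences of our main result, Theorem \ref{main}. It says
that if $K$ is obtained by splitting points of a metrizable compact space, then
every isomorphism between $C(L)$ and $C(K)$ induces homeomorphic embeddings of
large pieces of $K$ into $L$. No bound on the distortion is needed, and nothing
is assumed about $L$ or about the way the splitting depends on the point.

The paper is organized as follows. In Section 2 we define split compact spaces
(Definition \ref{splitdefinition}) and list their elementary properties
(Proposition \ref{splitproperties}). The construction goes back to Fedorchuk
(see \cite{fedorchuk}) and Filippov \cite{filippov}, and we use it in the form
given in \cite{equilateral, reflection}. The feature that matters for us is
that the fibres are large but the space is generically the same as its
metrizable base, so that Baire category arguments apply to whole fibres.

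Section 3 concerns weak$^*$ continuous families of measures. We show that their
atoms generically lie on countably many continuous branches (Lemma
\ref{branches}). Describing an operator by the atomic and the nonatomic part
of its kernel is a classical method, see in particular Kalton \cite{kalton}.
The atoms of $T^*\delta_x$ also play the central role in
\cite{amir, cambern, few}.

In Section 4 we prove that the adjoint of any operator on $C(K)$ sends
$\delta_x-\delta_{x'}$ to a purely atomic measure when $x,x'$ lie in the same
generic fibre (Proposition \ref{atomic}).

In Section 5 we apply this to the multiplication operators of $C(L)$,
transported to $C(K)$ by an isomorphism $T$. The Schur property of $\ell_1$
then shows that the nonatomic part of $T^*\delta_x$, which is what makes
Milutin's theorem possible, is constant along generic fibres. So the points of
a fibre must be distinguished by atoms, and one of the branches of atoms turns
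out to be an embedding. The outcome may be compared with Pestov's theorem
\cite{pestov} that dimension is preserved by linear homeomorphisms for the
pointwise topology, where the measures are finitely supported from the start.

Our method has two limitations. First, it needs a nonmeager set of split
points. So it gives examples of weight $\omega_1$ if there is a nonmeager set
of reals of that cardinality, but we do not know if there is an absolute first
countable example of weight $\omega_1$. Second, it bounds $\dim L$ only from
below, and so for finite $n$ it does not remove $\diamondsuit$ from the full
theorem of \cite{glodkowski}. For our spaces no upper bound is possible,
because $C(K_n)$ has a complemented copy of $C([0,1])$ and hence is isomorphic
to $C(K_n)\oplus C([0,1]^m)$ for every $m$.

All compact spaces are Hausdorff and the scalars are real. We identify $C(L)^*$
with the space of Radon measures on $L$. By $\ell_1(L)$ we mean its subspace of
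purely atomic measures. For $\mu\in C(L)^*$ we write $|\mu|$ for the variation,
$\mu^a$ and $\mu^c$ for the atomic and the nonatomic part, and $\rho_*\mu$ for
the image under a continuous map $\rho$. An atom of $\mu$ is a point $y$ with
$\mu(\{y\})\neq0$. The symbol $\otimes$ denotes the Radon product of measures
and $\dim$ denotes the covering dimension (see \cite{engelking}).

\section{Split compact spaces}

\begin{definition}\label{splitdefinition}
Let $K$ be compact, let $M$ be compact and metrizable and let $\pi:K\to M$ be a
continuous surjection. For $A\subseteq M$ and $r\in M$ put $K_A=\pi^{-1}[A]$
and $K_r=\pi^{-1}[\{r\}]$. The sets $K_r$ will be called fibres. We say that
$K$ is a split compact space over $M$ if
\begin{enumerate}[(S1)]
\item every fibre is metrizable,
\item every nonempty open subset of $K$ includes $K_W$ for some nonempty open
$W\subseteq M$,
\item for every $f\in C(K)$ and $\varepsilon>0$ there are only finitely many
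$r\in M$ with $\diam f[K_r]>\varepsilon$.
\end{enumerate}
\end{definition}

In the usual terminology (S2) says that $\pi$ is irreducible and (S3) says that
it is fully closed. By (S1) all points of $K$ are $G_\delta$, so $K$ is first
countable. By (S2) it has a countable $\pi$-base, so it is separable. Our
examples will be of the following form.

\begin{definition}\label{induced}
Let $M$ and $F$ be nonempty metrizable compact spaces, where $M$ has no isolated
points, and let $R\subseteq M$. Suppose that for each $r\in R$ we are given a
continuous function $f_r:M\setminus\{r\}\to F$ such that
$f_r[U\setminus\{r\}]$ is dense in $F$ for every neighbourhood $U$ of $r$. We
call $f_r$ a splitting function. The space induced by $(f_r)_{r\in R}$ is
\[K=\{(s,(t_r)_{r\in R})\in M\times F^R:\ t_r=f_r(s)\ \text{for all }
r\in R\setminus\{s\}\},\]
and $\pi:K\to M$ is the projection onto the first coordinate.
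\end{definition}

For $M=[0,1]$ and $F=[-1,1]$ these are connectedly split intervals in the sense
of \cite{equilateral}.

\begin{proposition}\label{splitproperties}
Let $K$ be as in Definition \ref{induced}. Then
\begin{enumerate}
\item $K$ is a split compact space over $M$, and $K_r$ is homeomorphic to $F$
for each $r\in R$,
\item $K$ is connected if $M$ and $F$ are,
\item $\dim K\leq\max(\dim M,\dim F)$,
\item if $R=M$ and $r\mapsto f_r(s)$ is continuous on $M\setminus\{s\}$ for
each $s\in M$, then $K$ is a Rosenthal compact space.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The conditions ``$s\neq r$ and $t_r\neq f_r(s)$'' define open sets, so $K$
is closed in $M\times F^R$. In the fibre over $r\in R$ the coordinate $t_r$ is
arbitrary and the others are determined. The remaining fibres are singletons.
This gives (S1). A function depending on finitely many coordinates is constant
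on all but finitely many fibres. Such functions are dense in $C(K)$, which
gives (S3).

For (S2) consider the basic open set $V$ given by $s\in U$ and $t_r\in V_r$ for
$r$ in a finite set $E\subseteq R$. Suppose that it contains a point of
$K_{s_0}$. Shrinking $U$ we may assume that $r\notin U$ and
$f_r[U]\subseteq V_r$ for each $r\in E\setminus\{s_0\}$. Put $W=U$ if
$s_0\notin E$, and $W=U\cap f_{s_0}^{-1}[V_{s_0}]$ otherwise. Then $W$ is open
and nonempty, and $K_W\subseteq V$.

(2) The map $\pi$ is closed and has connected fibres and connected range.

(3) The space $K$ is the inverse limit of its projections onto $M\times F^E$
for finite $E\subseteq R$. Such a projection is a metrizable compact space
which is the union of finitely many copies of $F$ and a copy of the
$\sigma$-compact space $M\setminus E$. By the countable sum theorem it
satisfies the required bound, and this bound passes to inverse limits of
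compact spaces (see \cite{engelking}).

(4) Regard $M$ and $F$ as subspaces of $[0,1]^\N$. To $(s,(t_r))\in K$ assign
the function on the disjoint union of $M\times\N$ and $\N$ given by
$(r,j)\mapsto t_r(j)$ and $j\mapsto s(j)$. This is an embedding for the
pointwise topology. Each of these functions is continuous outside the countable
set $\{s\}\times\N$, and so is of the first Baire class.
\end{proof}

From now on $K$ denotes a split compact space over $M$. ``Almost all'' means
all except for a meager subset of $M$. A nonempty $G_\delta$ set $B\subseteq M$
will be called \emph{thick} if $B\subseteq W\subseteq\overline B$ for some open
$W\subseteq M$. In this case $W\setminus B$ is meager. Note that $K_B$ is a
$G_\delta$ subset of $K$, and hence a Baire space.

\begin{lemma}\label{thick}
Let $B\subseteq M$ be thick.
\begin{enumerate}
\item Every nonempty open subset of $K_B$ includes $K_{W\cap B}$ for some open
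$W\subseteq M$ which meets $B$.
\item Every comeager subset of $K_B$ includes $K_{B'}$ for some thick
$B'\subseteq B$ such that $B\setminus B'$ is meager.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be open with $B\subseteq W_0\subseteq\overline B$. If an open
$V\subseteq K$ meets $K_B$, apply (S2) to $V\cap K_{W_0}$. This proves (1). By
(1), a dense open subset of $K_B$ includes the preimage of a dense open subset
of $B$. Taking countable intersections we obtain (2).
\end{proof}

\begin{lemma}\label{fibres} $ $
\begin{enumerate}
\item If $Y\subseteq C(K)$ is separable, then for all but countably many
$r\in M$ every element of $Y$ is constant on $K_r$.
\item If $\nu\in C(K)^*$ and $\pi_*\nu=0$, then $\nu$ is concentrated on
countably many fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from (S3). For (2) let $\Gamma$ be the countable set of
those $s$ for which $|\nu|(K_s)>0$, and let $\nu'$ be the restriction of $\nu$
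to $K\setminus K_\Gamma$. Since $\nu(K_s)=0$ for all $s$, we have
$\pi_*\nu'=0$. Given $f\in C(K)$, the function $\varphi(r)=\max f[K_r]$ is
upper semicontinuous. By (1), $f=\varphi\circ\pi$ outside countably many
fibres, and these are $|\nu'|$-null. So
$\int f\,d\nu'=\int\varphi\,d\pi_*\nu'=0$. Hence $\nu'=0$.
\end{proof}

\begin{lemma}\label{identity}
Let $B\subseteq M$ be thick and let $z:K_B\to K$ be continuous. For almost all
$r\in B$ the following holds: if $z[K_r]$ meets $K_r$, then $z$ is the identity
on $K_{W\cap B}$ for some open neighbourhood $W$ of $r$.
\end{lemma}

\begin{proof}
The set $E=\{x\in K_B:\pi(z(x))=\pi(x)\}$ is closed in $K_B$. Let $W_0$ be the
union of all open $W\subseteq M$ such that $K_{W\cap B}\cap E=\emptyset$. Let
$W_1$ be the union of all open $W\subseteq M$ such that
$K_{W\cap B}\subseteq E$. By Lemma \ref{thick} (1) the set
$(W_0\cup W_1)\cap B$ is dense in $B$, so it contains almost all points of $B$.
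If $z[K_r]$ meets $K_r$, then $r\notin W_0$. So it is enough to show that $z$
is the identity on $K_{W_1\cap B}$.

Suppose that $x\in K_{W_1\cap B}$ and $z(x)\neq x$. Take disjoint open sets
$V\ni x$ and $V'\ni z(x)$. By Lemma \ref{thick} (1) the set
$V\cap z^{-1}[V']\cap K_{W_1\cap B}$ includes a whole fibre $K_s$. As
$K_s\subseteq E$, we get $z[K_s]\subseteq K_s\cap V'\subseteq V\cap V'$, a
contradiction.
\end{proof}

\section{Atoms of continuous families of measures}

Let $X$ be a topological space and let $L$ be compact. By a \emph{kernel} from
$X$ to $L$ we mean a bounded weak$^*$ continuous map $x\mapsto\mu_x$ from $X$
into $C(L)^*$. For such a kernel and a nonnegative $u\in C(L)$ put
\[q_u(x)=\sum_{y\in L}u(y)\,|\mu_x|(\{y\})^2,\qquad q=q_1.\]
Let $\mathcal K$ be the set of nonnegative $k\in C(L\times L)$ which are at
least $1$ on the diagonal. The number $q_u(x)$ is the measure of the diagonal
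with respect to $(u|\mu_x|)\otimes|\mu_x|$. So
\begin{equation}\label{inf}
q_u(x)=\inf_{k\in\mathcal K}Q_{k,u}(x),\quad\text{where }\
Q_{k,u}(x)=\iint k(y,y')u(y)\,d|\mu_x|(y)\,d|\mu_x|(y').
\end{equation}

We will use two standard facts. The points of continuity of a semicontinuous
real function on a Baire space form a dense $G_\delta$ set. If $H\subseteq L$
is closed, then $\lambda\mapsto\lambda(H)$ is weak$^*$ upper semicontinuous on
the positive measures.

\begin{lemma}\label{persistence}
Let $\mu$ be a kernel from a Baire space $X$ to $L$. There is a dense
$G_\delta$ set $X_0\subseteq X$ such that
\begin{enumerate}[(a)]
\item $x\mapsto|\mu_x|$ is weak$^*$ continuous on $X_0$,
\item the functions $q$ and $Q_{k,1}$ for $k\in\mathcal K$ are continuous on
$X_0$,
\item if $x\in X_0$, $O\subseteq L$ is open, $y\in O$ and
$|\mu_x|(\{y\})>b>0$, then for every $x'\in X_0$ sufficiently close to $x$
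there is $y'\in O$ with $|\mu_{x'}|(\{y'\})>b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $x\mapsto\|\mu_x\|$ is lower semicontinuous. Let $X'$ be the set
of its points of continuity. Suppose that a net $(x_\alpha)$ converges to
$x\in X'$ and that $\lambda$ is a weak$^*$ cluster point of
$(|\mu_{x_\alpha}|)$. Then $|\int f\,d\mu_x|\leq\int|f|\,d\lambda$ for all
$f\in C(L)$, so $|\mu_x|\leq\lambda$. Also $\lambda(L)=\|\mu_x\|$. Hence
$\lambda=|\mu_x|$, and so $x\mapsto|\mu_x|$ is weak$^*$ continuous on $X'$.

By the Stone--Weierstrass theorem it follows that each $Q_{k,u}$ is continuous
on $X'$. By (\ref{inf}) each $q_u$ is upper semicontinuous on $X'$. Let $X_0$
be the set of points of continuity of $q\restriction X'$. Then (a) and (b)
hold.

To prove (c) put $m=|\mu_x|(\{y\})$. By regularity there is a continuous
$u:L\to[0,1]$ which vanishes outside $O$ and satisfies $u(y)=1$ and
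$b\int u\,d|\mu_x|<m^2$. The functions $q_u$ and $q_{1-u}$ are upper
semicontinuous on $X_0$ and their sum $q$ is continuous there, so both are
continuous on $X_0$. Since $q_u(x)\geq m^2$, we have
\[q_u(x')>b\int u\,d|\mu_{x'}|\]
for all $x'\in X_0$ close to $x$. This is impossible if
$|\mu_{x'}|(\{y'\})\leq b$ for every $y'\in O$.
\end{proof}

\begin{lemma}\label{quotient}
Let $\mu$ be a kernel from $K$ to $L$. There is a continuous map $\rho$ from
$L$ onto a metrizable compact space $L_0$ such that for almost all $r\in M$ and
all $x\in K_r$ the measure $\rho_*|\mu_x^c|$ has no atoms.
\end{lemma}

\begin{proof}
Let $X_0\subseteq K$ be given by Lemma \ref{persistence}. As $K$ has a
countable $\pi$-base, there is a countable dense $D\subseteq X_0$. For $d\in D$
and $n\geq1$ choose $k_{d,n}\in\mathcal K$ with $Q_{k_{d,n},1}(d)<q(d)+1/n$. By
(b) the same inequality holds on a neighbourhood of $d$ in $X_0$. So for a
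comeager set of $x\in K$ we have
\begin{equation}\label{countableinf}
q(x)=\inf_{d,n}Q_{k_{d,n},1}(x).
\end{equation}
By Lemma \ref{thick} (2) this set includes almost all fibres.

Each $k_{d,n}$ is a uniform limit of finite sums of functions of the form
$g(y)g'(y')$. So there is a continuous map $\rho$ onto a metrizable compact
$L_0$ such that all the $k_{d,n}$ factor through $\rho\times\rho$. Then they
are at least $1$ on the closed set $H=\{(y,y'):\rho(y)=\rho(y')\}$. If $x$
satisfies (\ref{countableinf}), then
\[(|\mu_x|\otimes|\mu_x|)(H)\leq q(x)\leq(|\mu_x^a|\otimes|\mu_x^a|)(H).\]
Therefore
$\sum_{l\in L_0}\rho_*|\mu_x^c|(\{l\})^2=(|\mu_x^c|\otimes|\mu_x^c|)(H)=0$.
\end{proof}

\begin{definition}\label{branchdefinition}
Let $A\subseteq M$ be thick and let $\mu$ be a kernel from $K_A$ to $L$. A
branch of $\mu$ is a continuous map $y:K_B\to L$, where $B\subseteq A$ is
thick, for which there are an open $O\subseteq L$ and $a>0$ such that for all
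$x\in K_B$
\[y(x)\in O,\qquad|\mu_x|(\{y(x)\})>3a,\qquad
|\mu_x|(O\setminus\{y(x)\})<a.\]
\end{definition}

\begin{lemma}\label{branches}
Let $A\subseteq M$ be thick and let $\mu$ be a kernel from $K_A$ to $L$. There
is a countable family $\mathcal Y$ of branches of $\mu$ such that for almost
all $r\in A$ and all $x\in K_r$, every atom of $\mu_x$ equals $y(x)$ for some
$y\in\mathcal Y$ whose domain includes $K_r$.
\end{lemma}

\begin{proof}
Let $X_0\subseteq K_A$ be given by Lemma \ref{persistence}. By Lemma
\ref{thick} (2) there is a thick $A_0\subseteq A$ such that $A\setminus A_0$ is
meager and $K_{A_0}\subseteq X_0$. It is enough to find, for each $a>0$, a
countable family of branches which accounts for the atoms of mass at least
$4a$, that is, for the points $y$ with $|\mu_x|(\{y\})\geq4a$.

Fix $x_0\in K_{A_0}$. Let $y_1,\dots,y_k$ be the atoms of $\mu_{x_0}$ of mass
at least $4a$ (possibly $k=0$), and let $m_1,\dots,m_k$ be their masses. Choose
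open sets $O_j\ni y_j$ with $|\mu_{x_0}|(\overline{O_j})<m_j+a/2$. Cover the
compact set $L\setminus\bigcup_jO_j$ by finitely many open sets whose closures
have $|\mu_{x_0}|$-measure less than $4a$. By (a) and (c) of Lemma
\ref{persistence} there is an open neighbourhood $V$ of $x_0$ in $K_{A_0}$ such
that for every $x\in V$ and $j\leq k$
\begin{itemize}
\item $|\mu_x|(\overline{O_j})<m_j+a/2$,
\item there is $y_j(x)\in O_j$ with $|\mu_x|(\{y_j(x)\})>m_j-a/2>3a$,
\item $\mu_x$ has no atom of mass at least $4a$ outside $\bigcup_jO_j$.
\end{itemize}
It follows that $|\mu_x|(O_j\setminus\{y_j(x)\})<a$. So all atoms of $\mu_x$ of
mass at least $4a$ are among the points $y_j(x)$. Moreover $y_j(x)$ is the only
point of $O_j$ of mass greater than $3a$. Applying (c) at an arbitrary $x\in V$,
with $b=3a$ and with small neighbourhoods of $y_j(x)$ included in $O_j$, we see
that $y_j$ is continuous on $V$.

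Call an open $W\subseteq M$ good if it meets $A_0$ and there are finitely many
branches defined on $K_{W\cap A_0}$ which account for all atoms of mass at
least $4a$ of the measures $\mu_x$ for $x\in K_{W\cap A_0}$. As $x_0$ was
arbitrary and $V$ can be shrunk, Lemma \ref{thick} (1) shows that every open
set which meets $A_0$ includes a good set. A maximal pairwise disjoint family
of good sets is countable and its union contains almost all points of $A$. The
corresponding branches form the required family.
\end{proof}

\section{Operators on $C(K)$ for split compact spaces $K$}

\begin{lemma}\label{dirac}
Let $\mu$ be a kernel from $K$ to $K$. There is a countable $\Gamma\subseteq M$
such that for almost all $r\in M$, all $x\in K_r$ and all
$s\in M\setminus\Gamma$, the restriction of $\mu_x$ to $K_s$ is a scalar
multiple of a Dirac measure.
\end{lemma}

\begin{proof}
Let $X_0\subseteq K$ be given by Lemma \ref{persistence} for $\mu$. Then
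$\lambda_x=\pi_*|\mu_x|$ is a kernel from $X_0$ to $M$. Let $X_1\subseteq X_0$
be given by the same lemma for $\lambda$. By Lemma \ref{thick} (2), $X_1$
includes almost all fibres. Take a countable dense $D\subseteq X_1$ and let
$\Gamma$ be the set of all atoms of the measures $\lambda_d$ for $d\in D$.

Suppose that $x\in X_1$, $s\notin\Gamma$ and $m=|\mu_x|(K_s)>0$. Since $K$ is
first countable, Lemma \ref{persistence} (c) applied to $\lambda$ gives
sequences $d_n\in D$ and $s_n\in M$ such that
\[d_n\to x,\qquad s_n\to s,\qquad|\mu_{d_n}|(K_{s_n})>(1-1/n)\,m.\]
Each $s_n$ belongs to $\Gamma$ and so differs from $s$. Hence no value occurs
infinitely often in $(s_n)$, and (S3) gives $\diam f[K_{s_n}]\to0$ for every
$f\in C(K)$. Pick $z_n\in K_{s_n}$. Passing to a subsequence we may assume that
$z_n$ converges to some $z\in K_s$. If $f\in C(K)$ is nonnegative and $f(z)=1$,
then $\min f[K_{s_n}]\to1$, and so
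\[\int f\,d|\mu_x|=\lim_n\int f\,d|\mu_{d_n}|\geq m.\]
Thus $|\mu_x|(\{z\})\geq m$, which means that the restriction of $\mu_x$ to
$K_s$ is concentrated at $z$.
\end{proof}

\begin{proposition}\label{atomic}
Let $U:C(K)\to C(K)$ be a bounded linear operator. For almost all $r\in M$ and
all $x,x'\in K_r$ we have $U^*(\delta_x-\delta_{x'})\in\ell_1(K)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dirac} to the kernel $\mu_x=U^*\delta_x$ to obtain $\Gamma$.
By (S1) and the Tietze theorem there is a separable closed subalgebra $Y$ of
$C(K)$ which contains $\varphi\circ\pi$ for all $\varphi\in C(M)$ and separates
the points of $K_s$ for each $s\in\Gamma$. By Lemma \ref{fibres} (1), for
almost all $r$ the conclusion of Lemma \ref{dirac} holds and all functions from
$U[Y]$ are constant on $K_r$. Fix such an $r$ and $x,x'\in K_r$, and put
$\nu=\mu_x-\mu_{x'}$.

The measure $\nu$ annihilates $Y$. In particular $\pi_*\nu=0$, so by Lemma
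\ref{fibres} (2) it is concentrated on countably many fibres. Let $s\in\Gamma$.
Take a bounded sequence $\varphi_n\in C(M)$ converging pointwise to the
characteristic function of $\{s\}$. For $f\in Y$ we have
\[\int_{K_s}f\,d\nu=\lim_n\int(\varphi_n\circ\pi)f\,d\nu=0.\]
By the Stone--Weierstrass theorem $\nu$ vanishes on $K_s$. On every fibre $K_s$
with $s\notin\Gamma$, both $\mu_x$ and $\mu_{x'}$ are multiples of Dirac
measures. So $\nu$ is purely atomic.
\end{proof}

\section{Isomorphisms and dimension}

First we transfer Proposition \ref{atomic} from operators on $C(K)$ to
isomorphisms from an arbitrary $C(L)$.

\begin{proposition}\label{transfer}
Let $K$ be a split compact space over $M$, let $L$ be compact and let
$T:C(L)\to C(K)$ be a surjective isomorphism. For almost all $r\in M$ and all
$x,x'\in K_r$ we have $T^*(\delta_x-\delta_{x'})\in\ell_1(L)$.
\end{proposition}

\begin{proof}
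Put $\tau_x=T^*\delta_x$ and let $\rho:L\to L_0$ be given by Lemma
\ref{quotient} for the kernel $\tau$. Let $\mathcal A$ be a countable dense
subset of $C(L_0)$. For $g\in\mathcal A$ define an operator $U_g$ on $C(K)$ by
\[U_g(f)=T\big((g\circ\rho)\cdot T^{-1}f\big).\]
For almost all $r$ the conclusion of Lemma \ref{quotient} holds and the
conclusion of Proposition \ref{atomic} holds for every $U_g$ with
$g\in\mathcal A$. Fix such an $r$ and $x,x'\in K_r$, and put
$\nu=\tau_x-\tau_{x'}$. For $g\in\mathcal A$ we have
\[(g\circ\rho)\,\nu=T^*U_g^*(\delta_x-\delta_{x'})\in T^*[\ell_1(K)].\]

The map $g\mapsto(g\circ\rho)\,\nu$ is a linear isometry from
$L_1(\rho_*|\nu|)$ into $C(L)^*$, and $\mathcal A$ is dense in its domain. So
its range is included in the closed subspace $T^*[\ell_1(K)]$. This subspace is
isomorphic to $\ell_1(K)$ and so has the Schur property, that is, its weakly
null sequences are norm null. If a measure $\lambda$ has a nonzero nonatomic
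part, then $L_1(\lambda)$ fails this property, as a Rademacher sequence shows.
Therefore $\rho_*|\nu|$ is purely atomic.

On the other hand $\rho_*|\nu^c|\leq\rho_*|\tau_x^c|+\rho_*|\tau_{x'}^c|$, so
$\rho_*|\nu^c|$ has no atoms by the choice of $\rho$. Being dominated by the
purely atomic measure $\rho_*|\nu|$, it is zero. Hence $\nu^c=0$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $K$ is a split compact space over $M$ and that $L$ is a compact
space such that $C(L)$ is isomorphic to $C(K)$. Then there is a dense
$G_\delta$ set $G\subseteq M$ with the following property. Every $r\in G$ whose
fibre has more than one point has an open neighbourhood $W$ such that
$K_{W\cap G}$ is homeomorphic to a subspace of $L$.
\end{theorem}

\begin{proof}
Let $T:C(L)\to C(K)$ be a surjective isomorphism. For $x\in K$ and $l\in L$ put
\[\tau_x=T^*\delta_x\in C(L)^*,\qquad\sigma_l=(T^{-1})^*\delta_l\in C(K)^*.\]
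Let $\mathcal Y$ be a countable family of branches of $\tau$ as in Lemma
\ref{branches}. For each $y\in\mathcal Y$ the map $x\mapsto\sigma_{y(x)}$ is a
kernel from the domain of $y$ to $K$. Let $\mathcal Z_y$ be a countable family
of branches of this kernel, again as in Lemma \ref{branches}. Each
$z\in\mathcal Z_y$ is a continuous map from $K_{B_z}$ into $K$, where
$B_z\subseteq W_z\subseteq\overline{B_z}$ for some open $W_z\subseteq M$.

Choose a dense $G_\delta$ set $G\subseteq M$ which avoids the following
countably many meager sets:
\begin{itemize}
\item the exceptional set of Proposition \ref{transfer},
\item the exceptional sets of Lemma \ref{branches} for $\mathcal Y$ and for
each $\mathcal Z_y$,
\item the exceptional set of Lemma \ref{identity} and the set
$W_z\setminus B_z$, for each $z\in\bigcup_{y\in\mathcal Y}\mathcal Z_y$.
\end{itemize}

Let $r\in G$ and let $x,x'\in K_r$ be distinct. By Proposition \ref{transfer}
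the measure $\nu=\tau_x-\tau_{x'}$ equals the norm convergent sum
$\sum_{l\in L}\nu(\{l\})\delta_l$. Applying $(T^{-1})^*$ we get
\[\delta_x-\delta_{x'}=\sum_{l\in L}\nu(\{l\})\,\sigma_l.\]
Evaluating both sides at $\{x\}$ we find $l\in L$ such that $\nu(\{l\})\neq0$
and $\sigma_l(\{x\})\neq0$. Then $l$ is an atom of $\tau_w$ for some
$w\in\{x,x'\}$, so $l=y(w)$ for some $y\in\mathcal Y$. Next, $x$ is an atom of
$\sigma_{y(w)}$, so $x=z(w)$ for some $z\in\mathcal Z_y$. In particular
$z[K_r]$ meets $K_r$. By Lemma \ref{identity} there is an open
$W\subseteq W_z$ containing $r$ such that $z$ is the identity on
$K_{W\cap B_z}$. Put $X=K_{W\cap G}$. Then $X\subseteq K_{W\cap B_z}$, so $y$
is defined and continuous on $X$. We will show that $y\restriction X$ is a
homeomorphic embedding.

As $z$ is a branch and is the identity on $X$, there are an open $O\subseteq K$
and $a>0$ such that for all $v\in X$
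\[v\in O,\qquad|\sigma_{y(v)}|(\{v\})>3a,\qquad
|\sigma_{y(v)}|(O\setminus\{v\})<a.\]
Let $v\in X$ and let $V\subseteq O$ be an open neighbourhood of $v$. Take a
continuous $u:K\to[0,1]$ which vanishes outside $V$ and satisfies $u(v)=1$, and
put $g=T^{-1}u\in C(L)$. Then $g(l)=\int u\,d\sigma_l$ for every $l\in L$. It
follows that
\[|g(y(v))|>3a-a=2a,\qquad\text{and}\qquad
|g(y(v'))|<a\ \text{ for all }v'\in X\setminus V.\]
So $y(v)$ does not belong to the closure of $y[X\setminus V]$. Since $v$ and
$V$ were arbitrary, $y$ is injective on $X$ and its inverse is continuous.
\end{proof}

Condition (S2) cannot be omitted. The lexicographic square satisfies (S1) and
(S3) over $[0,1]$, and its fibres are arcs. Affine interpolation between the
two horizontal edges shows that its space of continuous functions is isomorphic
to the direct sum of $C(S)$, where $S$ is the classical split interval, and the
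$c_0$-sum of continuum many copies of $C([0,1])$. By Milutin's theorem this is
isomorphic to $C(L)$ for a totally disconnected $L$.

\begin{theorem}\label{nonmeager}
Suppose that $K$ is induced by splitting functions
$f_r:M\setminus\{r\}\to F$ for $r\in R$, where $R$ is nonmeager in $M$. If
$C(L)$ is isomorphic to $C(K)$, then $L$ contains a homeomorphic copy of $F$.
\end{theorem}

\begin{proof}
We may assume that $F$ has more than one point. The set $R$ meets the set $G$
of Theorem \ref{main}. For $r\in R\cap G$ the fibre $K_r$ embeds into $L$, and
it is homeomorphic to $F$ by Proposition \ref{splitproperties} (1).
\end{proof}

In particular, Theorem \ref{nonmeager} applies to every connectedly split
interval where a nonmeager set of points is split by functions as in Definition
\ref{induced}. It also applies to the Filippov square, where $M=[0,1]^2$,
$R=(0,1)^2$, $F$ is the circle and $f_r(s)=(s-r)/|s-r|$. The weight of $K$ is
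at most $|R|$, which gives the examples of weight $\omega_1$ mentioned in the
introduction.

Now fix reals $\lambda_1=1,\lambda_2,\lambda_3,\dots$ which are linearly
independent over the rationals. For $n=1,2,\dots,\infty$ let $K_n$ be the space
induced by the functions
\[f_r:[0,1]\setminus\{r\}\to[-1,1]^n,\qquad
f_r(s)=\Big(\sin\frac{\lambda_j}{s-r}\Big)_{j=1}^n,\qquad r\in[0,1],\]
where $[-1,1]^\infty$ is the Hilbert cube. In what follows the subscript in
$K_n$ refers to this sequence of spaces and not to a fibre. By Kronecker's
theorem $\{(\sin\lambda_jt)_j:t>t_0\}$ and $\{(\sin\lambda_jt)_j:t<-t_0\}$ are
dense in $[-1,1]^n$ for every $t_0$, so these are splitting functions.

\begin{theorem}\label{dimension}
Let $n\in\{1,2,\dots,\infty\}$. The space $K_n$ is a connected, separable,
first countable Rosenthal compact space of dimension $n$. If $L$ is compact and
$C(L)$ is isomorphic to $C(K_n)$, then $L$ contains a homeomorphic copy of
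$[0,1]^n$. Consequently:
\begin{enumerate}
\item $C(K_n)$ is not isomorphic to $C(L)$ for any totally disconnected $L$,
\item $n$ is the least dimension of a compact $L$ such that $C(L)$ is
isomorphic to $C(K_n)$,
\item the spaces $C(K_n)$ are pairwise nonisomorphic, and $C(K_\infty)$ is not
isomorphic to $C(L)$ for any finite dimensional $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The topological properties follow from Proposition \ref{splitproperties}, the
remarks after Definition \ref{splitdefinition} and the fact that the fibres are
$n$-dimensional cubes. The statement about $L$ is a case of Theorem
\ref{nonmeager}. Items (1)--(3) follow since the dimension of a closed subspace
of a compact space does not exceed the dimension of the whole space.
\end{proof}

\begin{theorem}\label{anyfibre}
For every nonempty metrizable compact space $F$ there is a separable, first
countable Rosenthal compact space $K$ with $\dim K=\dim F$ such that $L$
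contains a homeomorphic copy of $F$ whenever $C(L)$ is isomorphic to $C(K)$.
\end{theorem}

\begin{proof}
Let $(p_k)_{k\in\N}$ list a dense subset of $F$, with each term repeated
infinitely many times. Put $M=R=2^\N$. For distinct $r,s\in M$ let
$f_r(s)=p_k$, where $k$ is the first coordinate at which $r$ and $s$ differ.
These are splitting functions, and $f_r(s)$ is continuous in $r$ for $r\neq s$.
The induced space is as required, by Proposition \ref{splitproperties} and
Theorem \ref{nonmeager}.
\end{proof}

\end{document}
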